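# A short proof of Brenier graph inclusion for quadratically regularized optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Sanz and Nutz proved that, for small regularization, the support of the quadratically regularized optimal coupling contains the Brenier graph, and that its rescaled interior sections converge to ellipsoids. Their proof rests on the regularity theory of a companion paper and on Harnack theory for random walks. We prove the full theorem directly from the marginal equations, using neither. A final section derives their potential expansions and bias asymptotics from the same lemmas.

## 1. The theorem

Let $X,Y\subset\mathbb R^d$ be closures of bounded uniformly convex domains with $C^{3,\alpha}$ boundaries, $0<\alpha<1$ (intervals if $d=1$). Let $\mu,\nu$ be probability measures with strictly positive densities $\rho_0\in C^{1,\alpha}(X)$ and $\rho_1\in C^{1,\alpha}(Y)$. Let $\pi_\varepsilon$ be the coupling that minimizes
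$$\frac12\int|x-y|^2\,d\pi+\frac\varepsilon2\int\Big(\frac{d\pi}{d(\mu\otimes\nu)}\Big)^2d(\mu\otimes\nu).$$
We quote two standard facts about transport.

**(A) Regularity of the unregularized problem** ([Ca], [U], with Schauder theory). The Brenier map $T=\nabla u_0:X\to Y$ is a diffeomorphism with inverse $\nabla v_0$, where $u_0(x)+v_0(Tx)=x\cdot Tx$. Both potentials are $C^{3,\alpha'}$ up to the boundary for some $\alpha'\in(0,\alpha)$. The Hessian $H=D^2u_0$ is positive definite on $X$, and $(\rho_1\circ T)\det H=\rho_0$.

**(B) Existence of potentials** ([N, Theorem 2.2 and Lemma 2.5]). For compactly supported marginals and a Lipschitz cost $\kappa$, the regularized optimizer has density $\varepsilon^{-1}(f(x)+g(y)-\kappa(x,y))_+$ with $f,g$ Lipschitz. If the marginals coincide and $\kappa$ is symmetric, one can take $f=g$. By continuity, the density integrates to $1$ in either variable for every value of the other.

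Thus $d\pi_\varepsilon=\varepsilon^{-1}(q_\varepsilon)_+\,d(\mu\otimes\nu)$, where $q_\varepsilon(x,y)=x\cdot y-u_\varepsilon(x)-v_\varepsilon(y)$. Put
$$\ell=\varepsilon^{1/(d+2)},\qquad S_{\varepsilon,x}=\{y\in Y:q_\varepsilon(x,y)\ge0\},\qquad \pi^x_\varepsilon(dy)=\varepsilon^{-1}q_\varepsilon(x,y)_+\,\nu(dy).$$
Let $\lambda_{\varepsilon,x}$ be the law of $(y-Tx)/\ell$ under $\pi_\varepsilon^x$. Define $h_d$ by $\int_{\mathbb R^d}(h_d-|w|^2/2)_+dw=1$, and set
$$\sigma=\big(\rho_0\cdot(\rho_1\circ T)\big)^{-1/(2d+4)},\qquad h=h_d\sigma^2,\qquad \theta_x(w)=h(x)-\tfrac12w\cdot H(x)^{-1}w.$$
Let $\mathscr E_x$ be the ellipsoid $\{\theta_x\ge0\}$. All balls are closed.

**Theorem 1** ([II, Theorem 1.2]). *There are $c,r,R,\varepsilon_0>0$ such that, for all $0<\varepsilon<\varepsilon_0$ and $x\in X$,*
$$q_\varepsilon(x,Tx)\ge c\ell^2,\qquad Y\cap B(Tx,r\ell)\subset S_{\varepsilon,x}\subset Y\cap B(Tx,R\ell).$$
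*In particular, $\operatorname{graph}T\subset\{q_\varepsilon>0\}\subset\operatorname{spt}\pi_\varepsilon$. For every nonempty compact $K\subset\operatorname{int}X$, as $\varepsilon\to0$,*
$$\sup_{x\in K}\Big[d_H\big(\ell^{-1}(S_{\varepsilon,x}-Tx),\mathscr E_x\big)+\big\|\lambda_{\varepsilon,x}-\rho_1(Tx)\,\theta_x(w)_+\,dw\big\|_{\rm TV}\Big]\to0.$$

### Previous work

Graph inclusion is listed as an open problem in [WX1]. To my knowledge, the only proof of Theorem 1 is that of González-Sanz and Nutz [II]. It is a blow-up argument with two deep inputs.

- The first consists of the uniform Hessian bounds and the estimate $\|u_\varepsilon-u_0\|_\infty\le C\ell^2$ from [I]. These use a Campanato iteration building on [GK], boundary regularity for optimal transport, a BMO estimate and a further nonlocal argument.
- The second is a Liouville theorem for measurable finite-range kernels, deduced from the Harnack theory of [MS].

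Cheng, Koch and Xiao [CKX] give another proof of the Hessian bounds. Wiesel and Xu [WX2] obtain the interior limit, again from [I] and a Liouville theorem for general kernels.

### What is new

The statements in this paper are those of [II]. The new contribution is the proof, which uses no result of [I] or [II]. It has three steps.

1. We symmetrize the cost on $X$ itself. A variance identity shows that the resulting symmetric potential is positive (Section 3).
2. We compare the true coupling with the symmetric one across level sets. This proves the $O(\ell^2)$ bound of [I] without any Hessian estimate (Section 4).
3. We compare each blow-up limit with its own translates. The maximum principle and a one-dimensional identity then replace the Harnack theory (Section 5).

Section 6 completes the proof. It needs only that $X$ is a convex body with $C^1$ boundary, that $\rho_0$ is continuous and positive, and that $u_0\in C^{2,1}(X)$ has positive definite Hessian.

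Several ideas are borrowed. The source coordinates, the near symmetry of the cost, the blow-up and the use of a symmetric model come from [I, II]. Lemma 1 and the upper bound in Lemma 2 adapt arguments of [WX1, WX2]. Lemma 4 combines level sets in the style of Stampacchia [S] with the isoperimetric argument of Coulhon and Saloff-Coste [CS]. The translation argument follows the classical proof of the Choquet–Deny theorem [F].

## 2. Source coordinates

Throughout, $\varepsilon$ is small, and $c,C>0$ denote constants independent of $\varepsilon$. Write $|w|_H^2=w\cdot Hw$ and
$$m=\ell^{-d}\mu,\qquad \Delta_s=\{(x,z)\in X^2:|x-z|\le s\ell\}.$$
Double integrals over $X^2$ are taken against $m\otimes m$ unless stated otherwise. Shrinking the convex set $X$ towards $x$ shows that
$$\min\{cs^d,m(X)\}\le m(B(x,s\ell))\le Cs^d\qquad(x\in X,\ s>0).\tag{1}$$

Define
$$k(x,z)=\ell^{-2}\big[u_0(x)-u_0(z)-Tz\cdot(x-z)\big],\qquad \bar k(x,z)=\tfrac12\big[k(x,z)+k(z,x)\big].$$
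Let $\kappa$ be $k$, its transpose, or $\bar k$. Taylor's formula gives
$$c|x-z|^2\le\ell^2\kappa(x,z)\le C|x-z|^2,\qquad \ell^2|\nabla\kappa(x,z)|\le C|x-z|,\tag{2}$$
and, uniformly for $p\in X$ and bounded $\xi,\zeta$,
$$\kappa(p+\ell\xi,p+\ell\zeta)=\tfrac12|\xi-\zeta|^2_{H(p)}+O(\ell).\tag{3}$$

With $f=\ell^{-2}(u_0-u_\varepsilon)$ and $g=\ell^{-2}(v_0-v_\varepsilon)\circ T$, we have
$$Q(x,z):=\ell^{-2}q_\varepsilon(x,Tz)=f(x)+g(z)-k(x,z).$$
Since $T_\#\mu=\nu$, the function $Q$ has *unit marginals*, meaning that
$$\int Q(x,z)_+\,m(dz)=\int Q(z,x)_+\,m(dz)=1\qquad\text{for every }x\in X.$$

**Lemma 1.** *Let $f,g$ be any continuous functions such that $f(x)+g(z)-\kappa(x,z)$ has unit marginals. Let $Z_x$ be a random point whose law is the normalized restriction of $m$ to $\{z:f(x)+g(z)>\kappa(x,z)\}$. Then*
$$f(y)-f(x)\le\mathbb E\big[\kappa(y,Z_x)-\kappa(x,Z_x)\big]\qquad(x,y\in X).\tag{4}$$
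*If $f(x)+g(z)\le\kappa(x,z)$ off $\Delta_s$, then $f$ and $g$ are $Cs/\ell$-Lipschitz. In particular, they are always $C\ell^{-2}$-Lipschitz.*

*Proof.* Subtract the marginal equation at $x$ from that at $y$, and use $t'_+-t_+\ge(t'-t)\mathbf 1_{t>0}$. This gives (4). By (2), its right side is at most $C\ell^{-2}|y-x|(s\ell+|y-x|)$. Subdividing the segment $[x,y]$ removes the quadratic term. Transposing gives the bound for $g$. ∎

## 3. The symmetric problem

By (B), applied to the marginals $\mu,\mu$ and the cost $\ell^2\bar k$, there is a continuous $\phi$ such that
$$P(x,z)=\phi(x)+\phi(z)-\bar k(x,z)$$
has unit marginals.

**Lemma 2.** *We have $c\le\phi\le C$ and $\operatorname{Lip}\phi\le C/\ell$.*

*Proof.* Let $M=\max\phi=\phi(x_*)$. Then $M>0$, because $P$ is positive somewhere. By (2), $P\le0$ off $\Delta_{C\sqrt M}$, so Lemma 1 gives $\operatorname{Lip}\phi\le C\sqrt M/\ell$. Hence $P(x_*,\cdot)\ge2M-C\sqrt M-C$ on $X\cap B(x_*,\ell)$. The marginal equation at $x_*$ and (1) force $M\le C$.

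For the lower bound, fix $x$ and let $Z,Z'$ be independent copies of $Z_x$. They lie within $C\ell$ of $x$, so
$$\mathbb E\,P(x,Z')=\frac1{m\{P(x,\cdot)>0\}}\ge c.$$
Bound $\phi(Z')$ by (4), and then use (3):
$$
\begin{aligned}
c\le\mathbb E\,P(x,Z')&\le2\phi(x)+\mathbb E\big[\bar k(Z',Z)-\bar k(x,Z)-\bar k(x,Z')\big]\\
&=2\phi(x)-\ell^{-2}\,|\mathbb EZ-x|^2_{H(x)}+O(\ell).
\end{aligned}
$$
Thus $2\phi(x)\ge c-C\ell$. ∎

## 4. The uniform bound

Put
$$\tilde P(x,z)=\phi(x)+\phi(z)-k(x,z),\qquad a=f-\phi,\qquad b=\phi-g.$$
By Lemma 2 and (2), there are constants $0<r<R$ such that $P,\tilde P\ge c$ on $\Delta_r$ and $P,\tilde P<0$ off $\Delta_R$. We will decrease $r$ and increase $R$ finitely many times. By (3), $|k-\bar k|\le C\ell$ on $\Delta_R$. Therefore
$$
\begin{gathered}
Q=\tilde P+a(x)-b(z),\qquad \operatorname{Lip}a+\operatorname{Lip}b\le C\ell^{-2},\\
\tilde P\ge c\ \text{ on }\Delta_r,\qquad |\tilde P_+-P_+|\le C\ell\,\mathbf 1_{\Delta_R}.
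\end{gathered}\tag{5}
$$

For bounded measurable $u,v$ and $p\in\{1,2\}$, write
$$N_{s,p}(u,v)=\iint_{\Delta_s}|u(x)-v(z)|^p.$$

**Lemma 3.** *For $s\ge r$, both $N_{s,p}(u,v)$ and $N_{s,p}(u,u)$ are at most $Cs^{d+p}N_{r,p}(u,v)$.*

*Proof.* Choose an integer $n\in[s/r,s/r+2]$, odd for the first bound and even for the second. Let $x_i=x+\frac in(z-x)$. Evaluate $u$ at the points with even index and $v$ at those with odd index. The integrand is at most $n^{p-1}$ times the sum of the $p$th powers of the $n$ successive absolute differences. Each linear map $(x,z)\mapsto(x_i,x_{i+1})$ sends $\Delta_s$ into $\Delta_r$ and has determinant $n^{-d}$. Change variables, using that $\rho_0$ is bounded above and below. ∎

**Lemma 4.** *Assume (5), and let $V(t)=m\{a>t\}+m\{b>t\}$. If $V(t_0)\le m(X)$, then*
$$\max_X\max\{a,b\}\le t_0+C\ell\,V(t_0)^{1/d}+C\ell\log(1/\ell).$$
*The same statement holds with $-a,-b$ in place of $a,b$ in the definition of $V$ and in the conclusion.*

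*Proof.* Fix $t\ge t_0$. Put
$$A=\{a>t\},\quad B=\{b>t\},\quad \chi(x,z)=\mathbf 1_A(x)-\mathbf 1_B(z),\quad N_s=\iint_{\Delta_s}|\chi|.$$

*Upper bound for $N_r$.* Since $Q$ and $P$ have unit marginals, $\iint(Q_+-P_+)\chi=0$. By (5) and Lemma 3,
$$\iint(Q_+-\tilde P_+)\chi=\iint(P_+-\tilde P_+)\chi\le C\ell N_R\le C_1\ell N_r.$$
Where $\chi\ne0$, it has the sign of $a(x)-b(z)=Q-\tilde P$. So the left integrand is nonnegative, and on $\Delta_r$ it is at least $\min\{|a(x)-b(z)|,c\}\,|\chi|$.

By Markov's inequality, the pairs in $\Delta_r$ with $\chi\neq0$ and $|a(x)-b(z)|\le2C_1\ell$ have measure at least $N_r/2$. For each such pair, $a(x)$ or $b(z)$ lies in $(t,t+2C_1\ell]$. Hence (1) gives
$$N_r\le C\big[V(t)-V(t+2C_1\ell)\big].\tag{6}$$

*Lower bound for $N_r$.* Write $V=V(t)$ and $\bar V=\max\{V,1\}\le m(X)$. By (1), for a suitable $s=C\bar V^{1/d}\ge r$, every ball $B(x,s\ell)$ with $x\in X$ has mass at least $\bar V$. Since $|\chi|=\mathbf 1_A(x)+\mathbf 1_B(z)-2\cdot\mathbf 1_A(x)\mathbf 1_B(z)$,
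$$N_s\ge V\bar V-2m(A)m(B)\ge\tfrac12V\bar V.$$
Lemma 3 now gives
$$N_r\ge cs^{-d-1}N_s\ge c\min\{V,V^{1-1/d}\}.\tag{7}$$

*Iteration.* Increase $t$ from $t_0$ in steps of $2C_1\ell$. By (6) and (7), each step lowers $V^{1/d}$ by at least a fixed amount while $V\ge1$. After that, each step multiplies $V$ by at most $1-c$. So $V(t_1)\le\ell^{3d}$ for some
$$t_1\le t_0+C\ell\,V(t_0)^{1/d}+C\ell\log(1/\ell).$$
If $a$ or $b$ exceeded $t_1+\ell$ at some point, it would exceed $t_1$ within distance $c\ell^3$ of that point, by the Lipschitz bound. This would give $V(t_1)\ge c\ell^{2d}$, a contradiction.

For $-a,-b$, use $A=\{a<-t\}$, $B=\{b<-t\}$ and $\chi=\mathbf 1_B(z)-\mathbf 1_A(x)$. ∎

Replacing $(f,g)$ by $(f-t,g+t)$ leaves $Q$ unchanged and subtracts $t$ from both $a$ and $b$. Choose $t$ to be a median of the measure $a_\#m+b_\#m$. Then Lemma 4 applies with $t_0=0$ and with both signs. Since $\ell\,m(X)^{1/d}=1$, it gives $|a|,|b|\le C$. By Lemma 2, (2) and Lemma 1, after increasing $R$,
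$$|f|+|g|\le C,\qquad Q<0\ \text{ off }\Delta_R,\qquad \operatorname{Lip}f+\operatorname{Lip}g\le C/\ell.\tag{8}$$

## 5. The limiting problem

Let $\Omega$ be $\mathbb R^d$ or a closed half-space. A *model solution* is a pair of bounded Lipschitz functions $F,G$ on $\Omega$ such that
$$W(\xi,\zeta)=F(\xi)+G(\zeta)-\tfrac12|\xi-\zeta|^2$$
has unit marginals with respect to Lebesgue measure on $\Omega$.

*Compactness.* Suppose that $F_j,G_j$ are uniformly bounded and uniformly Lipschitz on closed convex sets $\Omega_j$, and that $\mathbf 1_{\Omega_j}\to\mathbf 1_\Omega$ off $\partial\Omega$. Extend the functions to $\mathbb R^d$ by nearest-point projection. By Arzelà–Ascoli, a subsequence converges locally uniformly. Unit marginals pass to the limit by dominated convergence, since the integrands are bounded and vanish for $|\xi-\zeta|>C$. This gives the equations at interior points, and continuity extends them to $\partial\Omega$.

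In particular, translates $(F,G)(\xi_j+\cdot)$ of a model solution, with $\xi_j\in\Omega$, have a subsequence converging to a model solution. Its domain is $\mathbb R^d$ if $\operatorname{dist}(\xi_j,\partial\Omega)\to\infty$.

**Lemma 5.** *On $\mathbb R^d$, every model solution has $W=h_d-\frac12|\xi-\zeta|^2$. On $\mathbb H=\{\xi_d\ge0\}$, model solutions depend only on the last coordinate, and they all have the same $W_+$.*

*Proof.* *Step 1: if $\Omega+e=\Omega$, then $F$ and $G$ are invariant under translation by $e$.* Put
$$A=F(\cdot+e)-F,\qquad B=G-G(\cdot+e),\qquad M=\max\{\sup A,\sup B\}.$$
Suppose $M>0$. Translate along a maximizing sequence and pass to the limit. We obtain a model solution, on a domain still invariant under $e$, for which $A,B\le M$ and one of the two attains $M$.

The function
$$W(\xi+e,\zeta+e)=W(\xi,\zeta)+A(\xi)-B(\zeta)$$
also has unit marginals. If $A(\xi)=M$, it dominates $W$ as a function of $\zeta$, so the two positive parts agree. Hence $B=M$ on $\{W(\xi,\cdot)>0\}$. Likewise, if $B(\zeta)=M$, then $A=M$ on $\{W(\cdot,\zeta)>0\}$.

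These positivity sets are nonempty and relatively open. So $\{A=M\}$ is nonempty, open and closed in $\Omega$, and $A\equiv M$. This contradicts the boundedness of $F$. Thus $A,B\le0$, and the same conclusion for $-e$ gives $A=B=0$.

On $\mathbb R^d$, it follows that $F$ and $G$ are constant, and their sum is $h_d$ by the definition of $h_d$. On $\mathbb H$, they are functions $F(s),G(t)$ of $s=\xi_d$ and $t=\zeta_d$. Compactness and the whole-space case then show that $F(s)+G(t)\to h_d$ as $s,t\to\infty$ with $s-t$ bounded.

*Step 2: uniqueness on $\mathbb H$.* For two model solutions, write $W-W'=A(s)-B(t)$, now with $A=F-F'$ and $B=G'-G$. Let
$$J(s,t)=\int_{\mathbb R^{d-1}}(W_+-W'_+)\big((0,s),(w,t)\big)\,dw,$$
with no integration if $d=1$. Since $W$ and $W'$ depend on the tangential variables only through their difference, $J$ has zero integral in each variable. It vanishes for $|s-t|>C$, and it tends to $0$ as $s,t\to\infty$ by Step 1. Therefore, as $L\to\infty$,
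$$\int_0^L\!\!\int_0^LJ\,\big(A(s)-B(t)\big)\,ds\,dt=\iint_{t\le L<s}J\,B(t)\,ds\,dt-\iint_{s\le L<t}J\,A(s)\,ds\,dt\longrightarrow0.$$
The left integrand equals $\int(W_+-W'_+)(W-W')\,dw$, which is at least $\int(W_+-W_+')^2dw$. Hence $W_+=W'_+$. ∎

## 6. Proof of Theorem 1

Take any $\varepsilon_j\to0$ and $p_j\in X$. Pass to a subsequence along which $p_j\to p$ and $\operatorname{dist}(p_j,\partial X)/\ell_j$ converges in $[0,\infty]$. Use the coordinates
$$x=p_j+\ell_j\,\sigma(p)H(p)^{-1/2}\xi.$$
Since $\partial X$ is $C^1$, the rescaled domains converge, in the sense of Section 5, to $\mathbb R^d$ if that limit is infinite and to a half-space otherwise. By (3), $k/\sigma(p)^2$ and $\bar k/\sigma(p)^2$ tend to $\frac12|\xi-\zeta|^2$. The density of $m$ in these coordinates tends to $\rho_0\sigma^d/\sqrt{\det H}=\sigma^{-2}$, evaluated at $p$.

By (8), Lemma 2 and (2), the compactness argument of Section 5 applies. Along a further subsequence, $(f,g)/\sigma(p)^2$ and $(\phi,\phi)/\sigma(p)^2$ converge to model solutions $(F,G)$ and $(\Phi,\Phi)$ on the same domain, with $\Phi\ge c$. Lemma 5 gives $(F(0)+G(0))_+=2\Phi(0)>0$. As the sequences were arbitrary,
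$$\sup_{x\in X}|Q(x,x)-2\phi(x)|\to0.$$
Thus $Q(x,x)\ge c$. By (2) and (8), after decreasing $r$,
$$Q\ge c\ \text{ on }\Delta_r,\qquad Q<0\ \text{ off }\Delta_R.\tag{9}$$
Since $T$ is bi-Lipschitz, this proves the first assertion. The relatively open set $\{q_\varepsilon>0\}$ lies in $\operatorname{spt}\pi_\varepsilon$ because $\mu\otimes\nu$ has full support on $X\times Y$.

If all $p_j$ lie in $K$, the limiting domain is $\mathbb R^d$. So Lemma 5 gives $Q(x,x+\ell w)\to h(x)-\frac12|w|^2_{H(x)}$, uniformly for $x\in K$ and bounded $w$. Using (9), fix a ball $B'$ that contains the unit neighborhoods of $\ell^{-1}(S_{\varepsilon,x}-Tx)$ and $\mathscr E_x$ for all $x\in X$. Since $T^{-1}(Tx+\ell w)=x+\ell H(x)^{-1}w+o(\ell)$,
$$\hat q_x(w):=\ell^{-2}q_\varepsilon(x,Tx+\ell w)\longrightarrow\theta_x(w)\quad\text{uniformly on }K\times B'.$$
If $\eta$ is the uniform error, the rescaled section lies between the ellipsoids $\{\theta_x\ge\eta\}$ and $\{\theta_x\ge-\eta\}$. This gives the Hausdorff convergence. The law $\lambda_{\varepsilon,x}$ is carried by $B'$ and has density $\hat q_x(w)_+\,\rho_1(Tx+\ell w)$, which converges uniformly. This gives the convergence in total variation. ∎

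## 7. The expansions

Theorem 1 is now proved. This section derives the two further theorems of [II], following the broad plan of that paper but using the symmetric solution as reference.

Let $\delta=\operatorname{dist}(\cdot,\partial X)$. In a fixed collar of $\partial X$, let $n$ be the inward unit normal at the nearest boundary point, and put
$$\gamma=(n\cdot H^{-1}n)^{1/2},\qquad t_\varepsilon=\delta/(\ell\sigma\gamma).$$
Outside the collar, put $t_\varepsilon=\infty$.

A blow-up at a boundary point gives, after rotation, a positive symmetric model solution on $\mathbb H$. By Lemma 5, it is the only symmetric one, and it has the form $\varphi_d(\xi_d)$ with $\varphi_d(\infty)=h_d/2$. Bounded continuous solutions of the model equations are Lipschitz by the proof of Lemma 1, so $\varphi_d$ is the profile of [II].

A half-space arising in Section 6 is $\{\hat n\cdot\xi\ge-t\}$, where $\hat n=H^{-1/2}n/\gamma$ at $p$ and $t=\lim t_{\varepsilon_j}(p_j)$. There $\Phi(0)=\varphi_d(t)$. Hence
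$$\phi-\sigma^2\varphi_d(t_\varepsilon)\to0\quad\text{uniformly on }X.\tag{10}$$

Let $\psi\in H^1(X)$, called $g_0$ in [II], be the solution with $\int\psi\,d\mu=0$ of
$$\int_X\rho_0H^{-1}\Big(\nabla\psi-\frac{h}{2(d+4)}\nabla\log\det H\Big)\cdot\nabla\chi\,dx=0\qquad(\chi\in H^1(X)).\tag{11}$$
It exists and is unique by Lax–Milgram. It lies in $C^{1,\alpha'}(X)$ by the Schauder estimate for conormal problems with $C^{0,\alpha'}$ coefficients and flux on a $C^{1,\alpha'}$ domain (see, for example, [V]).

Write $s_+^0=\mathbf 1_{s>0}$. We will use the following consequence of polar integration. For $i\in\{0,1\}$ and positive definite $\Sigma$, the probability density proportional to $(h-\frac12w\cdot\Sigma^{-1}w)_+^i$ has covariance
$$s_i\Sigma,\qquad s_i=\frac{2h}{d+2+2i}.\tag{12}$$

### 7.1 Potentials

**Theorem 2** ([II, Theorem 1.3]). *Normalize by $\int u_\varepsilon d\mu=\int v_\varepsilon d\nu$ and $\int u_0\,d\mu=\int v_0\,d\nu$. Uniformly on $X$,*
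$$\frac{u_\varepsilon-u_0}{\ell^2}=\psi-\sigma^2\varphi_d(t_\varepsilon)+o(1),\qquad \frac{(v_\varepsilon-v_0)\circ T}{\ell^2}=-\psi-\sigma^2\varphi_d(t_\varepsilon)+o(1).$$
*Consequently, the left sides tend to $\pm\psi-h/2$, locally uniformly in the interior and in $L^p(\mu)$ for $1\le p<\infty$.*

*Proof.* The normalization says $\int f\,d\mu=\int g\,d\mu$. It differs from the previous one by a bounded shift, so (8) persists. From now on, put
$$\tilde P=\phi(x)+\phi(z)+\psi(z)-\psi(x)-k,\qquad a=f-\phi+\psi,\qquad b=\phi+\psi-g.$$
Since $\psi$ is Lipschitz, (5) still holds. Also $\int(a+b)\,d\mu=0$. By (10), it suffices to prove that $a,b\to0$ uniformly.

On $X\times B(0,R)$, with $z=x+\ell w$, define
$$\Gamma(x,w)=\frac{b(z)-a(x)}\ell,\qquad j_\varepsilon(x,w)=\frac{(\tilde P_+-P_+)(x,z)}\ell\,\rho_0(x)\rho_0(z).$$
Set both to zero if $z\notin X$. As $Q,\tilde P>0$ on $\Delta_r$, the marginal equations give
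$$N_{r,2}(a,b)\le\iint(Q_+-\tilde P_+)\big(a(x)-b(z)\big)=\iint(P_+-\tilde P_+)\big(a(x)-b(z)\big).$$
By Lemma 3, this implies $\|\Gamma\|_2^2\le C\langle j_\varepsilon,\Gamma\rangle$ in $L^2(dx\,dw)$.

The functions $j_\varepsilon$ are uniformly bounded. By Taylor's formula and (10), they converge almost everywhere to
$$j=\rho_0^2\,\mathbf 1_{\{|w|_H^2<2h\}}\Big(\nabla\psi\cdot w-\tfrac1{12}D^3u_0[w,w,w]\Big),$$
which is odd in $w$. The probability density $\rho_0(h-\frac12|w|_H^2)_+$ has $w$-gradient $-\rho_0Hw$ on its support. Integration by parts, (12) and Jacobi's formula therefore give
$$\int wj\,dw=\rho_0H^{-1}\big(\nabla\psi-\tfrac14s_1\nabla\log\det H\big).$$
This is the flux in (11).

Since $\Gamma$ and $b$ are bounded in $L^2$, pass to weak limits $\bar\Gamma$ and $\bar b$ along a subsequence. Let $\chi(x,w)$ be smooth, compactly supported in the interior, and odd in $w$. The term $a(x)$ integrates to zero against $\chi$, so
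$$\langle\Gamma,\chi\rangle=\iint b(x)\,\frac{\chi(x-\ell w,w)-\chi(x,w)}\ell\,dx\,dw\longrightarrow-\iint\bar b\;w\cdot\nabla_x\chi\,dx\,dw.$$
Taking $\chi=\chi_1(x)\chi_2(|w|)w_i$ shows that $\bar b\in H^1(X)$. General $\chi$ then shows that the odd part of $\bar\Gamma$ is $\nabla\bar b\cdot w$. So $\langle j,\bar\Gamma\rangle=0$ by (11). It follows that $\|\Gamma\|_2\to0$, and hence
$$N_{r,2}(a,b)=o(\ell^{2-d}).\tag{13}$$

Lemma 3 with $s=\operatorname{diam}X/\ell$ gives $\iint|a(x)-b(z)|^2d\mu\,d\mu\to0$. Since $\int(a+b)\,d\mu=0$, both $a$ and $b$ tend to zero in $L^2(\mu)$. Thus $\ell^dV(t_0)\to0$ for every $t_0>0$ and for both signs. Lemma 4 gives the uniform convergence. ∎

### 7.2 Bias

For $\kappa=k$, inequality (4) says that the $\nu$-barycenter of $\{q_\varepsilon(x,\cdot)>0\}$ is a subgradient of $u_\varepsilon$ at $x$. So $u_\varepsilon$ is convex, and by symmetry so is $v_\varepsilon$. The concave function $q_\varepsilon(x,\cdot)$ is positive somewhere, so its zero set is null. The barycenter is therefore continuous in $x$ and equals $\nabla u_\varepsilon(x)$.

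Consider the errors
$$E_0(x)=\nabla u_\varepsilon(x)-Tx,\qquad E_1(x)=\int y\,\pi_\varepsilon^x(dy)-Tx.$$
Then $E_i(x)/\ell$ is the mean of $w$ under the weight $\hat q_x(w)^i_+\,\rho_1(Tx+\ell w)$. In particular, $|E_i|\le C\ell$.

The same convexity argument applies to model solutions. Let $\beta_i(t)$ be the mean of $\zeta_d-t$ under the weight $W(te_d,\zeta)_+^i$ on $\mathbb H$. These functions are continuous, $\beta_i(0)>0$, and $\beta_0=-\varphi_d'$. The tangential means vanish by symmetry. Dominated convergence in the blow-ups of Section 6 gives, for each fixed $L$,
$$\ell^{-1}E_i-(\sigma/\gamma)\,\beta_i(t_\varepsilon)\,n\to0\quad\text{uniformly on }\{\delta\le L\ell\}.\tag{14}$$

**Theorem 3** ([II, Theorem 1.4]). *Let $U_0=\nabla\psi-\frac12\nabla h$ and $U_1=\nabla\psi-\frac d{2(d+4)}\nabla h$. For $i\in\{0,1\}$, we have $\ell^{-2}E_i\to U_i$ in $L^2_{\rm loc}(\operatorname{int}X)$. For $1\le p<\infty$,*
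$$\ell^{-p-1}\int|E_i|^pd\mu\longrightarrow\mathbf 1_{p=1}\int|U_i|\,d\mu+\int_0^\infty|\beta_i|^pdt\int_{\partial X}\rho_0\sigma^{p+1}\gamma^{1-p}\,d\mathcal H^{d-1}.$$
*The limit is finite and positive, and $\|E_i\|_{L^p(\mu)}\asymp\ell^{1+1/p}$ for $1\le p\le\infty$.*

*Proof.* Call a family of functions on $X$ *negligible* if it is bounded in absolute value by $\ell\eta_\varepsilon+Ce^{-c\delta/\ell}$, where $\|\eta_\varepsilon\|_{L^2}\to0$. We first show that $\ell^{-1}E_i-\ell U_i$ is negligible. As it is bounded, we need only consider points with $\delta>L_0\ell$, for a large fixed $L_0$.

*Step 1: the symmetric potential.* Let $\vartheta=\phi-h/2$. Let $P^0$ and $\tilde P^0$ be obtained from $P$ and $\tilde P$ by replacing $\phi$ with $h/2$. Choose $r,R$ so that these four functions and $Q$ are positive on $\Delta_r$ and negative off $\Delta_R$. For any two of them, the difference of the positive parts is their difference times a weight $\omega$ with $\mathbf 1_{\Delta_r}\le\omega\le\mathbf 1_{\Delta_R}$.

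Both $P^0(x+\ell w,x)$ and $\tilde P^0(x+\ell w,x)$ have the form
$$h(x)-\tfrac12|w|_{H(x)}^2+\ell\cdot(\text{odd polynomial in }w)+o(\ell).$$
The first-order term of $\rho_0(x+\ell w)$ is also odd. Linearizing the positive part costs $O(\ell)$ on a shell of volume $O(\ell)$, and the odd terms integrate to zero. So, uniformly on $\{\delta>R\ell\}$,
$$\int P^0(z,x)_+\,m(dz)=1+o(\ell),\qquad\int\tilde P^0(z,x)_+\,m(dz)=1+o(\ell).\tag{15}$$

Subtract the first identity from the marginal equation for $P$, and normalize the weight $\omega$ to a Markov kernel $\mathcal M$. This gives $\vartheta+\mathcal M\vartheta=o(\ell)$. Hence
$$2\vartheta=(\mathcal M^2-\mathcal M)\vartheta+o(\ell)\quad\text{on }\{\delta>2R\ell\}.$$
Both $\mathcal M(x,\cdot)$ and $\mathcal M^2(x,\cdot)$ dominate $c\,m$ on $B(x,r\ell/2)$. Cancelling this common mass gives
$$|\vartheta(x)|\le(1-c)\sup_{B(x,2R\ell)}|\vartheta|+o(\ell).$$
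By iteration, $|\vartheta|\le o(\ell)+Ce^{-c\delta/\ell}$ on $X$.

*Step 2: the true potentials.* By Step 1 and (15),
$$\Big|\int(Q_+-\tilde P_+)(x',z)\,m(dx')\Big|\le o(\ell)+Ce^{-c\delta(z)/\ell}.$$
The integrand is $\omega(x',z)(a(x')-b(z))$, so $b(z)$ is an average of $a$ up to an error of this size. For $|z-x|\le R\ell$, it follows that
$$|a(x)-b(z)|\le C\int_{B(x,2R\ell)}|a(x)-a(x')|\,m(dx')+o(\ell)+Ce^{-c\delta(x)/\ell}.$$
The squared $L^2(\mu)$ norm of the integral is at most $C\ell^dN_{2R,2}(a,a)$. This is $o(\ell^2)$ by Lemma 3 and (13). Thus $\sup_{|z-x|\le R\ell}|Q-\tilde P^0|(x,z)$ is negligible, for every large fixed $R$.

For $z=T^{-1}(Tx+\ell w)$, we have $\ell^2k(x,z)=v_0(Tx+\ell w)-v_0(Tx)-\ell x\cdot w$. Taylor's formula now shows that $\sup_{B'}|\hat q_x-\tilde q_x|$ is negligible, where
$$\tilde q_x=\theta_x+\ell\Pi_x,\qquad\Pi_x(w)=\big(\nabla\psi+\tfrac12\nabla h\big)\cdot H^{-1}w-\tfrac16D^3v_0(Tx)[w,w,w].$$

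*Step 3: the means.* On $B'$, the radial derivative of $\tilde q_x$ is bounded away from zero near its zero set. Hence $\{|\tilde q_x|\le s\}\cap B'$ has volume at most $Cs$. For both values of $i$, replacing $\hat q_x$ by $\tilde q_x$ therefore changes the weight in $L^1(B')$, and hence its mean, by at most $C\sup_{B'}|\hat q_x-\tilde q_x|$.

Let $\mathbb E$ denote the mean under the new weight on $B'$. The integral of $\nabla_w[(\tilde q_x)_+^{i+1}\rho_1(Tx+\ell w)]$ over $B'$ vanishes, which gives
$$\mathbb Ew=\ell H\,\mathbb E\Big[\nabla\Pi_x+\frac{\tilde q_x}{i+1}(\nabla\log\rho_1)(Tx+\ell w)\Big].$$
By (12), the limiting law has covariance $s_iH$, and $\theta_x$ has mean $(i+1)s_i$ under it. Use Jacobi's formula, the identity $\det D^2v_0\circ T=(\rho_1\circ T)/\rho_0$, and the chain rule. Uniformly in $x$,
$$
\begin{aligned}
\ell^{-1}\mathbb Ew&=\nabla\psi+\tfrac12\nabla h+\tfrac12s_i\nabla\log\big(\rho_0\cdot(\rho_1\circ T)\big)+o(1)\\
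&=\nabla\psi+\Big(\frac12-\frac{d+2}{d+2+2i}\Big)\nabla h+o(1)=U_i+o(1).
\end{aligned}
$$
So $\ell^{-1}E_i-\ell U_i$ is negligible, and the local $L^2$ limit follows.

*Step 4: the norms.* As $\ell^{-1}E_i-\ell U_i$ is bounded, we may truncate so that $0\le\ell\eta_\varepsilon\le C$. Then $\ell^{-1}\int(\ell\eta_\varepsilon)^p\le C\int\eta_\varepsilon\to0$. Since $\mu\{\delta\le s\}\le Cs$, we obtain
$$\limsup_{\varepsilon\to0}\ \ell^{-p-1}\int_{\{\delta>L\ell\}}|E_i-\ell^2U_i|^pd\mu\le Ce^{-cL}.\tag{16}$$
The term $\ell^2U_i$ contributes $\ell^{p-1}\int|U_i|^pd\mu$, which survives only for $p=1$. On the strip, (14) and normal coordinates give
$$\ell^{-p-1}\int_{\{\delta\le L\ell\}}|E_i|^pd\mu\longrightarrow\int_{\partial X}\rho_0\sigma^{p+1}\gamma^{1-p}\int_0^{L/(\sigma\gamma)}|\beta_i|^p\,dt\,d\mathcal H^{d-1}.$$
By (16) with $L=1$ and the bound $|E_i|\le C\ell$, the quantities $\ell^{-p-1}\int_X|E_i|^pd\mu$ are bounded. Hence $\beta_i\in L^p(0,\infty)$. Letting $L\to\infty$ gives the stated limit, which is positive because $\beta_i(0)>0$. The case $p=\infty$ follows from $|E_i|\le C\ell$ and (14). ∎
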